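# The exact product space of H¹ and BMO

Claude

*Autonomous unpublished manuscript*

**Abstract.** The product of an $H^1$ martingale and a BMO martingale is known to lie in $L^1+H^{\log}$. We determine the set of these products for every filtration. It is $L^1+H^{\mathbb X}$, where $H^{\mathbb X}\subset H^{\log}$ is defined through Doob's maximal operator, and every element of this space is a single product. The space $H^{\mathbb X}$ also gives the exact range of the critical paraproduct. It equals $H^{\log}$ for regular filtrations with trivial initial σ-algebra, and can be strictly smaller otherwise. We also prove that the product map $H^1(\mathbb R^n)\times BMO(\mathbb R^n)\to L^1(\mathbb R^n)+H^{\log}(\mathbb R^n)$ is onto in every dimension.

## 1. Introduction

### Notation

Let $(\Omega,\mathcal F,P)$ be a probability space and $(\mathcal F_n)_{n\ge0}$ any filtration generating $\mathcal F$. Write $\mathbb E_n=\mathbb E(\cdot\mid\mathcal F_n)$. For a process $Y$ put $Y_{-1}=0$ and
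$$dY_n=Y_n-Y_{n-1},\qquad Y_n^*=\max_{k\le n}|Y_k|,\qquad S_n(Y)=\Big(\sum_{k\le n}|dY_k|^2\Big)^{1/2}.$$
We write $Y^*$ and $S(Y)$ for the limits. A function $h\in L^1$ is identified with the martingale $h_n=\mathbb E_nh$. The norms are
$$\|f\|_{H^1}=\mathbb Ef^*\approx\mathbb ES(f),\qquad \|g\|_{BMO}=\sup_{n\ge0}\big\|\mathbb E_n|g-g_{n-1}|^2\big\|_\infty^{1/2},$$
where the equivalence is Davis's inequality.

For $f\in H^1$ and $g\in BMO$ let
$$\Pi_1(f,g)=\sum_kdf_k\,dg_k,\qquad \Pi_2(f,g)_n=\sum_{k\le n}f_{k-1}dg_k,\qquad \Pi_3(f,g)_n=\sum_{k\le n}g_{k-1}df_k.$$
Let $\Phi(t)=t/\log(e+t)$, let $L^{\log}$ be its Orlicz space with the Luxemburg quasi-norm, and put $\|M\|_{H^{\log}}=\|S(M)\|_{L^{\log}}$ for martingales $M$.

### Previous results

Bakas, Xu, Zhai and Zhang [BXZZ, Theorem 1.1] and, independently, Bonami, Jiao, Xie, Yang and Zhou [BJXYZ] proved the following bilinear decomposition, extending the dyadic case [BPRS]. One has
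$$\mathbb E\sum_k|df_k\,dg_k|+\|\Pi_2(f,g)\|_{H^1}\lesssim\|f\|_{H^1}\|g\|_{BMO},\tag{1}$$
and $\Pi_3:H^1\times BMO\to H^{\log}$ is bounded. Identifying $\Pi_1(f,g)\in L^1$ with its martingale, we define
$$f\times g:=\Pi_1(f,g)+\Pi_2(f,g)+\Pi_3(f,g)\in L^1+H^{\log}.$$
This martingale converges a.s. to the pointwise product $fg$. In [BJXYZ] the target is shown to be sharp in a dual sense: for particular filtrations it cannot be replaced by a smaller space with a larger dual.

On $\mathbb R^n$, Bonami, Iwaniec, Jones and Zinsmeister [BIJZ] defined $f\times g$ as a distribution and asked about the surjectivity of the product map. Their target was too large. Bonami, Grellier and Ky [BGK] reduced it to $L^1+H^{\log}(\mathbb R^n)$. The best converses I know are these:

* For $n=1$, each element of $H^{\log}(\mathbb R)$ is a sum of two products, by the holomorphic factorization of Bonami and Ky [BK].
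* For $n\ge2$, each element of $L^1+H^{\log}$ is an infinite sum of products. This is due to Bonami, Feuto, Grellier and Ky [BFGK], who call it a "weak" answer to the surjectivity question.

Optimality in the recent Orlicz extension [ZF] is also meant in the dual sense.

### New results

For a measurable function $u$ on $\Omega$ define
$$\|u\|_{\mathbb X}=\sup\Big\{\big(\mathbb E\sqrt{|u|\phi}\big)^2:\ 0\le\phi\in L^1,\ \mathbb E\phi^*\le1\Big\}.$$
The functional $\|\cdot\|_{\mathbb X}^{1/2}$ is monotone and subadditive, and $\|u\|_{\mathbb X}\le\|u\|_1$. Let $\mathbb X$ be the space where it is finite. Let $H^{\mathbb X}$ be the space of martingales with $\|M\|_{H^{\mathbb X}}:=\|S(M)\|_{\mathbb X}<\infty$.

**Theorem A.** *For every filtration the following hold, with absolute constants.*

*(a) The map $\Pi_3:H^1\times BMO\to H^{\mathbb X}$ is bounded. Conversely, every $M\in H^{\mathbb X}$ with $M_0=0$ equals $\Pi_3(f,g)$ for some $f,g$ with $\|f\|_{H^1}\|g\|_{BMO}\lesssim\|M\|_{H^{\mathbb X}}$. Also, $\|M^*\|_{\mathbb X}\approx\|S(M)\|_{\mathbb X}$ for every martingale $M$.*

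*(b) A martingale $F$ has the form $f\times g$ with $f\in H^1$ and $g\in BMO$ if and only if $F\in L^1+H^{\mathbb X}$. One can take $g\ge1$, and*
$$\|F\|_{L^1+H^{\mathbb X}}\approx\inf\{\|f\|_{H^1}\|g\|_{BMO}:F=f\times g\}.$$

In particular, the products form a vector space: every $f_1g_1+f_2g_2$ is a single product $fg$.

The comparison with $H^{\log}$ is governed by the reverse maximal inequality
$$\mathbb E\big[\phi\log(e+\phi/\mathbb E\phi)\big]\le C\,\mathbb E\phi^*\qquad(0\le\phi\in L^1,\ \phi\ne0).\tag{$*$}$$

**Theorem B.**

*(a) One always has $\|u\|_{L^{\log}}\lesssim\|u\|_{\mathbb X}$. The reverse estimate holds if and only if $(*)$ holds, and then the set of products is exactly $L^1+H^{\log}$. This is the case for every regular filtration with trivial $\mathcal F_0$.*

*(b) Suppose $P$ is nonatomic. Then $(*)$ holds if and only if there is $C$ such that every $M\in H^{\log}$ is a product $f\times g$ with $\|f\|_{H^1}\|g\|_{BMO}\le C\|M\|_{H^{\log}}$.*

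*(c) There is a filtration of finite σ-algebras for which some $M\in H^{\log}$ is not a finite sum of products. For this filtration $L^1+H^{\mathbb X}\subsetneq L^1+H^{\log}$.*

Thus Theorem A improves the target in [BXZZ] and [BJXYZ], and its own target cannot be reduced for any filtration.

On $\mathbb R^n$, the space $H^{\log}$ consists of the distributions whose grand maximal function lies in the Musielak–Orlicz space of $t/(\log(e+t)+\log(e+|x|))$. Put $\|g\|_{BMO^+}=\|g\|_{BMO}+|g_{B(0,1)}|$, where $g_B$ is the mean over $B$. Schwartz functions $\varphi$ multiply BMO into itself, and the product is defined by $\langle f\times g,\varphi\rangle=\langle g\varphi,f\rangle$; see [BGK].

**Theorem C.** *Let $n\ge1$. Every $F\in L^1(\mathbb R^n)+H^{\log}(\mathbb R^n)$ equals $f\times g$ in $\mathcal S'$ for some $f,g$ with*
$$\|f\|_{H^1}\|g\|_{BMO^+}\le C_n\|F\|_{L^1+H^{\log}}.$$

Together with [BGK], this answers the surjectivity question in the form stated in [BFGK]. Theorem D in Section 7 gives a version on doubling metric measure spaces.

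## 2. Gauges

Call an adapted, nonnegative, nondecreasing process $W$ a *gauge* if
$$[W]:=\sup_{n\ge0}\|\mathbb E_n(W_\infty-W_{n-1})\|_\infty<\infty.$$
Let $\mathcal G$ be the convex set of gauges with $W_0\ge1$ and $[W]\le2$. The first lemma is classical; compare [Ga].

**Lemma 1.** *Let $W$ be a gauge.*

*(a) $dW_n\le[W]$ and $W_n\le\mathbb E_nW_\infty\le W_{n-1}+[W]$.*

*(b) $\mathbb E\sum_nY_n\,dW_n\le[W]\,\mathbb EY^*$ for every adapted $Y\ge0$. In particular, $\mathbb E[\phi W_\infty]\le[W]\,\mathbb E\phi^*$ for $0\le\phi\in L^1$.*

*(c) $\mathbb E_n(W_\infty-W_{n-1})^2\le2[W]^2$ and $\|W_\infty\|_{BMO}\le3[W]$.*

*(d) If $g\in BMO$, then $(g_n^*)$ is a gauge with $[(g_n^*)]\le2\|g\|_{BMO}$.*

*Proof.* Part (a) is immediate. For (b), use
$$\sum_nY_ndW_n\le\sum_nY_n^*dW_n=\sum_k(Y_k^*-Y_{k-1}^*)(W_\infty-W_{k-1})$$
and condition the $k$-th term on $\mathcal F_k$.

For (c), do the same in $(W_\infty-W_{n-1})^2\le2\sum_{k\ge n}dW_k(W_\infty-W_{k-1})$. The BMO bound follows because $g=W_\infty$ satisfies $0\le g_{n-1}-W_{n-1}\le[W]$.

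For (d), apply the conditional Doob inequality to $g^*-g_{n-1}^*\le\sup_{k\ge n}|g_k-g_{n-1}|$. ∎

By (a), every $W\in\mathcal G$ satisfies
$$W_{n+1}\le3W_n,\qquad\mathbb E_nW_\infty\le3W_n,\qquad\mathbb E_nW_\infty\le2n+2.\tag{2}$$

The next lemma is the main tool. It uses the standard principal stopping times. Its point is (4): under the measure $h\,dP$, one gauge dominates all the others in mean.

**Lemma 2.** *For every $0\le h\in L^1$ there is $N=N^h\in\mathcal G$ such that*
$$\mathbb Eh^*\le2\,\mathbb E[hN_\infty]\tag{3}$$
*and, for every gauge $W$,*
$$\mathbb E\Big[h\sup_n\frac{W_n}{N_n}\Big]\le13\,[W]\,\mathbb Eh.\tag{4}$$

*Proof.* Put
$$\tau_0=0,\qquad\tau_{j+1}=\inf\{n>\tau_j:h_n>2h_{\tau_j}\},\qquad N_n=\#\{j\ge0:\tau_j\le n\}.$$
Optional stopping gives $P(\tau_{j+1}<\infty\mid\mathcal F_{\tau_j})\le1/2$. Hence $\sum_{i\ge j}1_{\{\tau_i<\infty\}}$ has conditional mean at most $2$ given $\mathcal F_{\tau_j}$.

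This sum equals $N_\infty-N_{n-1}$ on the $\mathcal F_n$-event $\{\tau_{j-1}<n\le\tau_j\}$, where $\tau_{-1}=-1$. Every $\mathcal F_n$-subset of that event lies in $\mathcal F_{\tau_j}$. So $[N]\le2$, and $N\in\mathcal G$. Integrating $h^*\le2\sum_jh_{\tau_j}1_{\{\tau_j<\infty\}}$ gives (3).

For (4), assume $[W]=\mathbb Eh=1$ and let $dQ=h\,dP$. Put
$$Y_j=\sum_n1_{\{\tau_j\le n<\tau_{j+1}\}}dW_n.$$
Then $Y_j$ is $\mathcal F_{\tau_{j+1}}$-measurable. Lemma 1(c), applied on each event $\{\tau_j=n\}$, gives $\mathbb E(Y_j^2\mid\mathcal F_{\tau_j})\le2$.

Write $Y_j^2=\sum_nD_n$, where $D_n$ is the $n$-th increment of the squared partial sums of the series defining $Y_j$. Then $D_n\ge0$ is $\mathcal F_n$-measurable. It vanishes unless $\tau_j\le n<\tau_{j+1}$, and on that event $h_n\le2h_{\tau_j}$. For $A\in\mathcal F_{\tau_j}$ we therefore get
$$\mathbb E[h1_AY_j^2]=\sum_n\mathbb E[h_n1_AD_n]\le2\,\mathbb E[h_{\tau_j}1_AY_j^2]\le4\,Q(A).$$
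Thus $\mathbb E_Q(Y_j^2\mid\mathcal F_{\tau_j})\le4$ and $\mathbb E_Q(Y_j\mid\mathcal F_{\tau_j})\le2$.

Let $Z_j=Y_j-\mathbb E_Q(Y_j\mid\mathcal F_{\tau_j})$ and $T_m=\sum_{j\le m}Z_j/(j+1)$. Then $T$ is a $Q$-martingale with $\mathbb E_QT_m^2\le4\pi^2/6$. Doob's inequality gives $\mathbb E_QT^*<5.2$. By summation by parts,
$$\frac1{m+1}\sum_{j\le m}Z_j=T_m-\frac1{m+1}\sum_{j<m}T_j\le2T^*.$$
If $\tau_m\le n<\tau_{m+1}$, then
$$\frac{W_n}{N_n}\le\frac{Y_0+\dots+Y_m}{m+1}\le2+2T^*.$$
Taking the supremum and integrating against $Q$ proves (4). ∎

## 3. The lattice 𝕏

Put $I(u)=\inf_{W\in\mathcal G}\mathbb E[|u|/W_\infty]$. The next result shows that $\mathbb X$ is the set of pointwise products $L^1\cdot BMO$. It is modelled on Lozanovskii's duality for products of lattices [Lo], but the proof is direct.

**Proposition 3.** *One has $\|u\|_{\mathbb X}\approx I(u)$. Moreover,*
$$\|v\,g^*\|_{\mathbb X}\le2\|v\|_1\|g\|_{BMO}\qquad(v\in L^1,\ g\in BMO).\tag{5}$$

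*Proof.* By Cauchy–Schwarz and Lemma 1(b), $\|vW_\infty\|_{\mathbb X}\le[W]\|v\|_1$ for every gauge $W$. This gives $\|u\|_{\mathbb X}\le2I(u)$ and, by Lemma 1(d), also (5).

Now let $u\ne0$ be bounded, so that $0<I(u)<\infty$. Choose $W\in\mathcal G$ such that $h=|u|/W_\infty$ has $\mathbb Eh\le2I(u)$. Let $N=N^h$ and $\phi=h/N_\infty$. By (3) for $\phi$ and (4) for $h$,
$$\mathbb E\phi^*\le2\,\mathbb E[hN^\phi_\infty/N_\infty]\le52\,\mathbb Eh\le104\,I(u).$$
Since $(W+N)/2\in\mathcal G$,
$$\mathbb E\sqrt{|u|\phi}=\mathbb E\frac{|u|}{\sqrt{W_\infty N_\infty}}\ge\mathbb E\frac{2|u|}{W_\infty+N_\infty}\ge I(u).$$
Hence $I(u)\le104\|u\|_{\mathbb X}$.

For a general nonzero $u\in\mathbb X$, let $u_m=\min(|u|,m)$. Choose $W^m\in\mathcal G$ with $\mathbb E[u_m/W^m_\infty]\le105\|u\|_{\mathbb X}$. The functions $W^m_\infty$ are bounded in $L^2$. By Mazur's lemma there are $g^m\in\operatorname{conv}\{W^i_\infty:i\ge m\}$ converging in $L^2$ and a.s. to some $g\ge1$. By Lemma 1(c), $\|g\|_{BMO}\le6$.

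Convexity of $1/t$ gives $\mathbb E[u_m/g^m]\le105\|u\|_{\mathbb X}$. By Fatou's lemma the same bound holds for $\mathbb E[|u|/g]$. The gauge $W_n=1+g_n^*/12$ lies in $\mathcal G$ and has $W_\infty\ge g/12$. So $I(u)\lesssim\|u\|_{\mathbb X}$. ∎

**Lemma 4.** *Let $Y$ be adapted with $Y^*\in\mathbb X$. There are $W\in\mathcal G$ and an adapted nondecreasing process $v\ge0$ such that*
$$|Y_n|\le v_nW_n,\qquad\mathbb EK\lesssim\|Y^*\|_{\mathbb X},\quad\text{where }K=v_\infty+\sum_kv_k\,dW_k.$$

*Proof.* Choose $W\in\mathcal G$ such that $z=(Y^*/W_\infty)^{1/2}$ has $\mathbb Ez^2\lesssim\|Y^*\|_{\mathbb X}$. By Jensen's inequality and (2),
$$z_n\ge|Y_n|^{1/2}\,\mathbb E_n[W_\infty^{-1/2}]\ge|Y_n|^{1/2}(3W_n)^{-1/2}.$$
Take $v_n=3(z_n^*)^2$. Doob's inequality gives $\mathbb Ev_\infty\le12\,\mathbb Ez^2$, and Lemma 1(b) gives $\mathbb EK\le3\,\mathbb Ev_\infty$. ∎

## 4. Proof of Theorem A(a)

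We have
$$S(\Pi_3(f,g))\le g^*S(f),\qquad\Pi_3(f,g)^*\le f^*g^*+\Pi_2(f,g)^*+\sum_k|df_k\,dg_k|.$$
By (1) and (5),
$$\|S(\Pi_3(f,g))\|_{\mathbb X}+\|\Pi_3(f,g)^*\|_{\mathbb X}\lesssim\|f\|_{H^1}\|g\|_{BMO}.\tag{6}$$

Conversely, let $M$ be a martingale. Let $Y_n$ be either $S_n=S_n(M)$ or $M_n$, and suppose $Y^*\in\mathbb X$. Take $W,v,K$ from Lemma 4 and put $g=W_\infty$. Define a martingale $f$ by $f_0=0$ and $df_k=dM_k/g_{k-1}$ for $k\ge1$. Note that $g_{k-1}\ge W_{k-1}\ge W_k/3$. We claim that
$$M=M_0+\Pi_3(f,W_\infty),\qquad\|M_0\|_1+\|f\|_{H^1}\lesssim\|Y^*\|_{\mathbb X}.\tag{7}$$
The identity is clear, and $|M_0|\le2v_0$. It remains to bound $f$.

*Case $Y_n=S_n$.* Sum by parts and use $1-W_{k-1}^2/W_k^2\le2\,dW_k$:
$$\sum_{k=0}^n\frac{|dM_k|^2}{W_k^2}=\frac{S_n^2}{W_n^2}+\sum_{k=1}^nS_{k-1}^2\Big(\frac1{W_{k-1}^2}-\frac1{W_k^2}\Big)\le v_\infty^2+2v_\infty\sum_kv_kdW_k\le K^2.$$
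Hence $S(f)\le3K$.

*Case $Y_n=M_n$.* The martingale
$$f'_n=\sum_{k=1}^n\frac{dM_k}{W_{k-1}}=\frac{M_n}{W_n}-\frac{M_0}{W_0}+\sum_{k=1}^n\frac{M_k\,dW_k}{W_kW_{k-1}}$$
satisfies $(f')^*\le2K$. Since $S(f)\le S(f')$, Davis's inequality gives $\|f\|_{H^1}\lesssim\mathbb EK$.

This proves (7). As $\|W_\infty\|_{BMO}\le6$, statements (6) and (7) give all of Theorem A(a). ∎

## 5. Proof of Theorem A(b)

We first show that an integrable error can be absorbed into a product.

**Lemma 5.** *Let $f\in H^1$, $h\in L^1$ and $U\in\mathcal G$. Put $H=f^*+|h|$, $N=N^H$ and $W=U+N$. Then*
$$\Big\|\frac{fU_\infty+h}{W_\infty}\Big\|_{H^1}\lesssim\|f\|_{H^1}+\|h\|_1.$$

*Proof.* Let $m_n=U_n/W_n\in[0,1]$. We have $W_n\,dm_n=dU_n-m_{n-1}dW_n$, a difference of two numbers in $[0,dW_n]$. So $|dm_n|\le dW_n/N_n$. Letting $n\to\infty$ in
$$f_nm_n=\sum_{k\le n}m_{k-1}df_k+\sum_{k\le n}f_k\,dm_k$$
gives $(fU_\infty+h)/W_\infty=T+r$. Here $T=\sum_km_{k-1}df_k$ satisfies $S(T)\le S(f)$, and
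$$|r|\le\rho:=\frac{|h|}{N_\infty}+\sum_k\frac{|f_k|}{N_k}\,dW_k.$$
Since $[W]\le4$, Lemma 1(b) shows that $\rho\in L^1$.

Let $V=N^\rho$ and $\Gamma=\sup_kV_k/N_k$. Use $\mathbb E_kV_\infty\le3V_k$, then Lemma 1(b), then (4):
$$\mathbb E[\rho V_\infty]\le\mathbb E[|h|\Gamma]+3\,\mathbb E\sum_k|f_k|\frac{V_k}{N_k}\,dW_k\le\mathbb E[|h|\Gamma]+12\,\mathbb E[f^*\Gamma]\lesssim\mathbb EH.$$
By (3), $\mathbb Er^*\le\mathbb E\rho^*\le2\,\mathbb E[\rho V_\infty]\lesssim\mathbb EH$. ∎

The next lemma shows in particular that the pointwise product $fg$ determines the martingale $f\times g$.

**Lemma 6.** *If $F\in L^1+H^{\mathbb X}$ and $F_n\to0$ a.s., then $F=0$.*

*Proof.* Write $F=h+M$ with $h\in L^1$ and $M\in H^{\mathbb X}$. By Theorem A(a) and Lemma 4, $|M_n|\le v_nW_n$ with $W,v$ as in that lemma.

For $t>0$ let $\sigma=\sigma_t=\inf\{n:W_n>t\}$. Since $W_{n\wedge\sigma}\le t+2$, the martingale $(F_{n\wedge\sigma})_n$ is uniformly integrable. Its limit is $F_\sigma1_{\{\sigma<\infty\}}$. Hence
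$$\mathbb E\big[|F_n|1_{\{W_\infty\le t\}}\big]\le\mathbb E\big[|h|1_{\{W_\infty>t\}}\big]+(t+2)\,a(t),\qquad a(t)=\mathbb E\big[v_{\sigma_t}1_{\{\sigma_t<\infty\}}\big].$$
As $\{\sigma_t=k\}=\{W_{k-1}\le t<W_k\}$, we have
$$\int_0^\infty a(t)\,dt=\mathbb E\sum_kv_k\,dW_k<\infty.$$
So $(t+2)a(t)\to0$ along some sequence $t\to\infty$. Therefore $F_n=0$. ∎

*Proof of Theorem A(b).* By (1) and (6), $\|f\times g\|_{L^1+H^{\mathbb X}}\lesssim\|f\|_{H^1}\|g\|_{BMO}$.

Conversely, let $F=h+M$ with $\|h\|_1+\|M\|_{H^{\mathbb X}}\le1$. By (7), $M=M_0+\Pi_3(f,U_\infty)$ with $U\in\mathcal G$ and $\|M_0\|_1+\|f\|_{H^1}\lesssim1$. Thus
$$F=f\times U_\infty+h',\qquad h'=h+M_0-\Pi_1(f,U_\infty)-\Pi_2(f,U_\infty),$$
and $\|h'\|_1\lesssim1$ by (1).

It follows that $F_n\to fU_\infty+h'$ a.s. By Lemma 5 this limit equals $\tilde fg$, where $\|\tilde f\|_{H^1}\lesssim1$, $g=W_\infty\ge1$ and $\|g\|_{BMO}\le12$. The martingale $F-\tilde f\times g$ lies in $L^1+H^{\mathbb X}$ and tends to $0$ a.s. By Lemma 6 it vanishes. ∎

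## 6. Proof of Theorem B

The function $\Phi$ is increasing and $\Phi(t)/t$ is decreasing. So $\Phi$ is subadditive and $\Phi(st)\le(1+s)\Phi(t)$. Also $\Phi(\varepsilon t)\lesssim\sqrt\varepsilon\,\Phi(t)$ for $\varepsilon\le1$, so $\mathbb E\Phi(|u|)\lesssim1$ implies $\|u\|_{L^{\log}}\lesssim1$.

For $s,t\ge0$ and $a>0$ we have
$$\Phi(st)\le s+e^t,\tag{8}$$
$$st\le s\log(e+s/a)+ae^t.\tag{9}$$
To see (8), distinguish whether $t\le\log(e+st)$. Inequality (9) follows from Young's inequality.

**Proof of (a).** Let $\|u\|_{\mathbb X}=1$. By Proposition 3, $|u|=vW_\infty$ with $W\in\mathcal G$ and $\|v\|_1\lesssim1$. The John–Nirenberg inequality [Ga] gives $\mathbb Ee^{cW_\infty}\lesssim1$ for an absolute $c>0$. By (8), $\|u\|_{L^{\log}}\lesssim1$.

Assume $(*)$. Let $\mathbb E\Phi(|u|)\le1$, and let $\phi\ge0$ be nonzero with $\mathbb E\phi^*\le1$. By Cauchy–Schwarz and (9) with $a=\mathbb E\phi\le1$,
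$$\big(\mathbb E\sqrt{|u|\phi}\big)^2\le\mathbb E[\phi\log(e+|u|)]\le2\,\mathbb E[\phi\log(e+\phi/\mathbb E\phi)]+2\,\mathbb E\sqrt{e+|u|}\lesssim1.$$
The last step uses $\sqrt{e+t}\lesssim1+\Phi(t)$. Hence
$$\|u\|_{\mathbb X}\lesssim\|u\|_{L^{\log}}.\tag{10}$$

Conversely, assume (10) only for bounded $u$ that are measurable with respect to some $\mathcal F_n$. Let $\phi\ge0$ be such a function with $\mathbb E\phi=1$. Put
$$L=\log(e+\phi),\qquad A=\mathbb E[\phi L],\qquad u=\phi L^2.$$
By (8) with $s=\phi L/A$ and $t=L$, we get $\mathbb E\Phi(u/A)\le e+2$. So $\|u\|_{L^{\log}}\lesssim A$, and
$$A^2=\big(\mathbb E\sqrt{u\phi}\big)^2\le\|u\|_{\mathbb X}\,\mathbb E\phi^*\lesssim A\,\mathbb E\phi^*.$$
This is $(*)$ for $\phi$. For general $\phi$, apply it to $\mathbb E_n\min(\phi,n)$ and use Fatou's lemma. These functions converge to $\phi$ in $L^1$, and their maximal functions are at most $\phi^*$.

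Finally, suppose $\mathcal F_0$ is trivial and the filtration is regular. This means that $\phi_n\le R\phi_{n-1}$ for $n\ge1$ and all nonnegative martingales, with a fixed $R\geq 1$. In this case $(*)$ goes back to Gundy [Gu]; here is the proof. If $\mathbb E\phi=1$, the stopping times defining $N=N^\phi$ satisfy $\phi_{\tau_{j+1}}\le2R\,\phi_{\tau_j}$. So $\phi\le(2R)^{N_\infty}$, and
$$\mathbb E[\phi\log(e+\phi)]\lesssim_R\mathbb E[\phi N_\infty]\le2\,\mathbb E\phi^*.$$

**Proof of (b).** If $(*)$ holds, use (a) and Theorem A(b). Conversely, the factorization and (5) give
$$\|u\|_{\mathbb X}\lesssim\|S(u)\|_{L^{\log}}\qquad(u\in L^\infty).\tag{11}$$

We first show that every $\mathcal F_n$ is finite modulo null sets. Otherwise take the least $n$ for which this fails. There are infinitely many disjoint non-null sets $A_i\in\mathcal F_n$ inside one atom of $\mathcal F_{n-1}$, or inside $\Omega$ if $n=0$. Put
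$$u_i=\frac{1_{A_i}}{P(A_i)}-\frac{1_{A_{i+1}}}{P(A_{i+1})}.$$
Then $S(u_i)=|u_i|$, which tends to $0$ in $L^{\log}$ because $P(A_i)\to0$. But Jensen's inequality and (2) give $I(u_i)\ge\|u_i\|_1/(2n+2)=1/(n+1)$. This contradicts (11).

Now let $u$ be $\mathcal F_n$-measurable. Since $P$ is nonatomic and $\mathcal F_n$ is finite, there is a function $\epsilon$ with values $\pm1$ and $\mathbb E_n\epsilon=0$. Then $S(u\epsilon)=|u|S(\epsilon)$ and $\mathbb E_nS(\epsilon)\le1$. For every $\lambda>0$,
$$\mathbb E\Phi(S(u\epsilon)/\lambda)\le\mathbb E\big[(1+S(\epsilon))\Phi(|u|/\lambda)\big]\le2\,\mathbb E\Phi(|u|/\lambda).$$
So (11), applied to $u\epsilon$, gives (10) for $u$. We showed in (a) that this implies $(*)$.

**Proof of (c).** Let $p_k=2^{-k^2}$ for $k\ge1$. Let $\xi_k$ be independent, equal to $\pm1/p_k$ with probability $p_k/2$ each, and to $0$ otherwise. Take their natural filtration and $M_n=\sum_{k\le n}\xi_k$. Almost surely only finitely many $\xi_k$ are nonzero. Moreover,
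$$\mathbb E\Phi(S(M))\le\sum_kp_k\Phi(1/p_k)\lesssim\sum_kk^{-2}<\infty,$$
so $M\in H^{\log}$.

Let $A_k$ be the event that $\xi_k$ is the only nonzero term. Then $P(A_k)\ge p_k/3$. For $W\in\mathcal G$, (2) gives
$$\mathbb E[W_\infty1_{A_k}]\le\mathbb E[W_\infty1_{\{\xi_k\ne0\}}]\le(2k+2)p_k.$$
By Cauchy–Schwarz,
$$\mathbb E\frac{|M_\infty|}{W_\infty}\ge\sum_k\frac{P(A_k)^2}{p_k\,\mathbb E[W_\infty1_{A_k}]}\ge\sum_k\frac1{18(k+1)}=\infty.$$
So $M_\infty\notin\mathbb X$. By (5), the limit of any finite sum of products lies in $\mathbb X$. ∎

## 7. Euclidean and doubling spaces

Let $(Z,\operatorname{dist},\mu)$ be a metric space with a Borel regular doubling measure and $\mu(Z)=\infty$. Fix $x_0$, let $D_0=B(x_0,1)$, and normalize so that $\mu(D_0)=1$. Constants now depend only on the doubling constant. Put
$$V(x)=\mu\big(B(x_0,1+\operatorname{dist}(x,x_0))\big),\qquad\theta(x,t)=\frac t{\log(e+t)+\log V(x)},$$
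and $\|g\|_{BMO^+}=\|g\|_{BMO}+|g_{D_0}|$. Like $\Phi$, the function $\theta$ is increasing and subadditive in $t$, and $\theta(x,\varepsilon t)\lesssim\sqrt\varepsilon\,\theta(x,t)$ for $\varepsilon\le1$. Let $L^\theta$ be its Musielak–Orlicz space.

An *atomic series* is a series $\sum_jb_j$ in which $b_j$ is supported in a ball $B_j$, $\int b_j\,d\mu=0$, and $|b_j|\le\lambda_j$. Its *envelope* is $G=\sum_j\lambda_j1_{B_j}$.

The atomic space $H^1$ consists of the sums with $G\in L^1$, normed by $\inf\|G\|_1$. Its dual is BMO [CW]. Let $\mathcal H^\theta$ consist of the a.e. sums with $G\in L^\theta$, with quasi-norm $\inf\|G\|_{L^\theta}$.

**Theorem D.** *A function $u$ is a pointwise product $fg$ with $f\in H^1$ and $g\in BMO$ if and only if $u\in L^1+\mathcal H^\theta$. Moreover,*
$$\|u\|_{L^1+\mathcal H^\theta}\approx\inf_{u=fg}\|f\|_{H^1}\|g\|_{BMO^+}.$$

The bilinear decomposition of Fu, Yang and Liang [FYL] on such spaces uses the weight $\log(e+\operatorname{dist}(x,x_0))$. By doubling, that weight dominates $\log V$ up to a constant.

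Let $\mathcal M$ be the uncentred Hardy–Littlewood maximal operator. We use the Coifman–Rochberg theorem [CR] in its standard form for doubling measures: $\|\log\mathcal M\psi\|_{BMO}\lesssim1$ for every nonzero $\psi\in L^1$. The idea of dividing by such a logarithm comes from the holomorphic factorizations in [BIJZ] and [BK].

Starting from $D_0$, obtain $D_{k+1}$ by doubling the radius of $D_k$ until the measure has at least doubled. These balls exhaust $Z$, and $2\mu(D_k)\le\mu(D_{k+1})\lesssim\mu(D_k)$.

**Lemma 7.**

*(a) There is $c>0$ such that $\int e^{c|g|}V^{-2}d\mu\lesssim1$ whenever $\|g\|_{BMO^+}\le1$.*

*(b) If $G\ge0$ and $\int\theta(x,G)\,d\mu\le2$, there is $w\ge\log(e+G)+\log V$ with $\|w\|_{BMO^+}\lesssim1$.*

*Proof.* (a) We have $|g_{D_k}|\le C(k+1)$. On $D_k\setminus D_{k-1}$, where $D_{-1}=\emptyset$, we have $V\gtrsim\mu(D_k)\ge2^k$. By John–Nirenberg, for small $c$ the integral is at most a constant times $\sum_ke^{cC(k+1)}2^{-k}<\infty$.

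(b) First, $\mathcal M1_{D_0}\approx1/V$. The lower bound comes from the ball defining $V(x)$. If $\operatorname{dist}(x,x_0)\ge2$, that ball lies in $11B$ for every ball $B$ that contains $x$ and meets $D_0$, which gives the upper bound. At the remaining points $V\approx1$. Hence $\|\log V\|_{BMO^+}\lesssim1$.

Let $\psi=\sqrt{e+G}\,V^{-2}$. Since $\theta(x,t)\ge\Phi(t)/V(x)$, we have $\psi\lesssim V^{-2}+\theta(x,G)$. By (a), $\|\psi\|_1\lesssim1$. Put
$$w=2\log\mathcal M\psi+5\log V.$$
The required lower bound follows from $\mathcal M\psi\ge\psi$. The Coifman–Rochberg theorem gives $\|w\|_{BMO}\lesssim1$. Finally, the weak $(1,1)$ inequality gives $1\le w_{D_0}\lesssim1+\int_{D_0}\sqrt{\mathcal M\psi}\,d\mu\lesssim1$. ∎

On $\mathbb R^n$ the next lemma is the global $L\log L$ criterion of Bonami, Grellier and Sehba [BGS].

**Lemma 8.** *Let $\mathcal E(R)=\int|R|\big(\log(e+|R|)+\log V\big)d\mu$ be finite. Then $TR=R-(\int R\,d\mu)1_{D_0}$ satisfies $\|TR\|_{H^1}\lesssim1+\mathcal E(R)$.*

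*Proof.* If $R$ is bounded with bounded support, then $TR\in H^1$. For $\|g\|_{BMO}\le1$, inequality (9) with $a=V^{-2}$ and Lemma 7(a) give
$$|\langle g,TR\rangle|\le\int|R|\,|g-g_{D_0}|\,d\mu\lesssim1+\mathcal E(R).$$
Duality proves the estimate in this case.

In general, let $R_m=R1_{D_m\cap\{|R|\le m\}}$. For each $t>0$,
$$\|T(R_m-R_l)\|_{H^1}\lesssim t^{-1}\big(1+\mathcal E(t(R_m-R_l))\big),$$
and $\mathcal E(t(R_m-R_l))\to0$ as $m,l\to\infty$ by dominated convergence. Since $t$ is arbitrary, $(TR_m)$ is Cauchy in $H^1$. It converges to $TR$ in $L^1$, so the estimate passes to the limit. ∎

### Proof of Theorem D

*Products lie in $L^1+\mathcal H^\theta$.* Let $f=\sum_jb_j$ have envelope $G$ with $\|G\|_1\le1$, and let $\|g\|_{BMO^+}\le1$. Then
$$fg=\sum_jb_j(g-g_{B_j})+\sum_jg_{B_j}b_j.$$
The first sum is dominated by $G_1=\sum_j\lambda_j|g-g_{B_j}|1_{B_j}$, and $\|G_1\|_1\le1$. The second is an atomic series with envelope at most $G_1+|g|G$.

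Distinguishing whether $t\le2(\log(e+st)+\log V)$ shows that $\theta(x,st)\le2s+e^tV^{-2}$. By Lemma 7(a), $\int\theta(x,G_1+|g|G)\,d\mu\lesssim1$, as required.

*The converse.* Let $u=h+\sum_jb_j$, where $\|h\|_1\le1$ and the envelope satisfies $\int\theta(x,G)\,d\mu\le1$.

**Step 1: division.** Apply Lemma 7(b) to $G+|h|$ to obtain $w\ge1$, and write $w_j=w_{B_j}$. By Jensen's inequality,
$$\sum_j\frac{\lambda_j\mu(B_j)}{w_j}\le\int\frac Gw\,d\mu\le\int\theta(x,G)\,d\mu\le1.$$
Therefore
$$a=\sum_j\frac{b_j}{w_j}\quad\text{and}\quad\ell=\sum_j\frac{b_j(w-w_j)}{w_j}$$
converge absolutely in $H^1$ and $L^1$ respectively, with $\|a\|_{H^1}\le1$ and $\|\ell\|_1\lesssim1$. Also $aw=\sum_jb_j+\ell$ a.e.

The remainder $R=u/w-a$ has two expressions:
$$R=\frac{h-\ell}w=\frac hw+\sum_jb_j\Big(\frac1w-\frac1{w_j}\Big).$$
The second gives $|R|\le|h|+G$, so $\log(e+|R|)+\log V\le w$. The first then gives
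$$\mathcal E(R)\le\int|R|w\,d\mu=\|h-\ell\|_1\lesssim1.$$
Put $\kappa=\int R\,d\mu$. Then $|\kappa|\lesssim1$, and Lemma 8 gives $\|u/w-\kappa1_{D_0}\|_{H^1}\lesssim1$.

**Step 2: correcting the mean.** We have $\int_{D_1}(w+|u|/w)\,d\mu\lesssim1$. By Chebyshev's inequality there are a constant $K$ and sets $A_0\subset D_0$ and $A_1\subset D_1\setminus D_0$, each of measure at least $1/2$, such that $w\le K$ and $|u|/w\le K$ on $A=A_0\cup A_1$. Put
$$\eta=\frac t{\mu(A_0)}1_{A_0}-\frac{t+\kappa}{\mu(A_1)}1_{A_1},\qquad t=|\kappa|+2K\mu(D_1).$$
Then $\int\eta\,d\mu=-\kappa$, $\|\eta\|_\infty\lesssim1$, and $|\eta|\ge2K$ on $A$. Define
$$f=\frac uw+\eta,\qquad g=\begin{cases}w&\text{off }A,\\ u/f&\text{on }A.\end{cases}$$
The function $\eta+\kappa1_{D_0}$ is bounded, has mean zero and is supported in $D_1$. So $\|f\|_{H^1}\lesssim1$.

On $A$ we have $|f|\ge K$ and $|u|\le K^2$. Hence $\|g-w\|_\infty\le2K$ and $\|g\|_{BMO^+}\lesssim1$. Finally, $fg=u$. ∎

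### Proof of Theorem C

Take $Z=\mathbb R^n$ with normalized Lebesgue measure and $x_0=0$. Then $V(x)=(1+|x|)^n$, and $\theta$ is comparable to the function defining $H^{\log}(\mathbb R^n)$.

We use Ky's atomic decomposition [Ky, Theorem 3.1]. It states that every $M\in H^{\log}(\mathbb R^n)$ is the sum in $\mathcal S'$ of an atomic series with
$$\sum_j\int_{B_j}\theta(x,\lambda_j/\lambda)\,d\mu\le1\quad\text{for some }\lambda\lesssim\|M\|_{H^{\log}}.$$
By subadditivity of $\theta$ and scaling, it suffices to treat $F=h+\sum_jb_j$ in $\mathcal S'$ with $\|h\|_1\le1$ and $\int\theta(x,G)\,d\mu\le1$.

Let $u$ be the a.e. sum $h+\sum_jb_j$, and construct $w,a,\ell,R,\eta,f,g$ as above. The norms of $f$ and $g$ are already bounded. It remains to check that $f\times g=F$ as distributions.

Recall that $\langle\beta,k\rangle=\int\beta k\,d\mu$ whenever $\beta\in BMO$, $k\in H^1$ and $\beta k\in L^1$. Indeed, the truncations of $\beta$ are bounded in BMO and converge to $\beta$ against each atom, hence weak-\*. Dominated convergence then gives the formula.

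Put $\rho=f-a=R+\eta\in H^1$. Since $g-w$ is bounded and $Rw\in L^1$, we have $g\rho\in L^1$. For $\varphi\in\mathcal S$ it follows that
$$\begin{aligned}
\langle g\varphi,f\rangle&=\langle w\varphi,a\rangle+\int\big((g-w)a+g\rho\big)\varphi\,d\mu\\
&=\sum_j\int b_j\varphi\,d\mu+\int\big(\ell+(g-w)a+g\rho\big)\varphi\,d\mu.
\end{aligned}$$
The second line uses the convergence of the series for $a$ in $H^1$ and of the series for $\ell$ in $L^1$. Almost everywhere,
$$\ell+(g-w)a+g\rho=fg-(aw-\ell)=u-\sum_jb_j=h.$$
Hence $\langle f\times g,\varphi\rangle=\langle F,\varphi\rangle$. ∎

## References

[BFGK] A. Bonami, J. Feuto, S. Grellier, L. D. Ky, *Atomic decomposition and weak factorization in generalized Hardy spaces of closed forms*, arXiv:1601.03856.

[BGK] A. Bonami, S. Grellier, L. D. Ky, *Paraproducts and products of functions in BMO(ℝⁿ) and H¹(ℝⁿ) through wavelets*, J. Math. Pures Appl. 97 (2012), 230–241.

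[BGS] A. Bonami, S. Grellier, B. Sehba, *Global Stein theorem on Hardy spaces*, arXiv:2209.03595.

[BIJZ] A. Bonami, T. Iwaniec, P. Jones, M. Zinsmeister, *On the product of functions in BMO and H¹*, Ann. Inst. Fourier 57 (2007), 1405–1439.

[BJXYZ] A. Bonami, Y. Jiao, G. Xie, D. Yang, D. Zhou, *Products and commutators of martingales in H₁ and BMO*, arXiv:2301.09392.

[BK] A. Bonami, L. D. Ky, *Factorization of some Hardy-type spaces of holomorphic functions*, C. R. Acad. Sci. Paris, Ser. I 352 (2014), 817–821.

[BPRS] O. Bakas, S. Pott, S. Rodríguez-López, A. Sola, *Notes on $H^{\log}$: structural properties, dyadic variants, and bilinear H¹-BMO mappings*, arXiv:2012.02872.

[BXZZ] O. Bakas, Z. Xu, Y. Zhai, H. Zhang, *Multiplication between elements in martingale Hardy spaces and their dual spaces*, arXiv:2301.08723.

[CR] R. R. Coifman, R. Rochberg, *Another characterization of BMO*, Proc. Amer. Math. Soc. 79 (1980), 249–254.

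[CW] R. R. Coifman, G. Weiss, *Extensions of Hardy spaces and their use in analysis*, Bull. Amer. Math. Soc. 83 (1977), 569–645.

[FYL] X. Fu, D. Yang, Y. Liang, *Products of functions in BMO(X) and $H^1_{\rm at}(X)$ via wavelets over spaces of homogeneous type*, arXiv:1506.05910.

[Ga] A. M. Garsia, *Martingale Inequalities: Seminar Notes on Recent Progress*, Benjamin, 1973.

[Gu] R. F. Gundy, *On the class L log L, martingales, and singular integrals*, Studia Math. 33 (1969), 109–118.

[Ky] L. D. Ky, *New Hardy spaces of Musielak–Orlicz type and boundedness of sublinear operators*, Integral Equations Operator Theory 78 (2014), 115–150.

[Lo] G. Ya. Lozanovskii, *On some Banach lattices*, Siberian Math. J. 10 (1969), 419–431.

[ZF] Z. Zhuang, C. Fang, *Optimal bilinear decomposition of $H^\varphi(\mathbb R^n)\times BMO_\varphi(\mathbb R^n)$ with critical upper type index $I(\varphi)=1$*, arXiv:2612.12744.
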